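\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[A short proof of identifiability of diffusion and absorption]
{A short proof of the identifiability of diffusion and absorption
in a quasilinear elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egger, Pietschmann and Schlottbom showed that the Dirichlet-to-Neumann map of
$-\Div(a(u)\nabla u)+c(x)u=0$ determines both $a$ and $c$. We give a simpler proof,
which needs neither singular solutions nor regularity of the boundary. Testing the
fluxes of two sinusoidal data with harmonic exponentials yields an explicit formula
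for $a$, whatever $c$ is. The integral identity behind this formula also reduces the
identification of $c$ to the classical theorem for the linear Schr\"odinger equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain. We study the recovery of a
diffusion law $a=a(u)$ and an absorption coefficient $c=c(x)$ in
\begin{alignat}{2}
 -\Div(a(u)\nabla u)+cu&=0 &\quad&\text{in }\Omega, \label{eq:pde}\\
 u&=g &&\text{on }\partial\Omega, \label{eq:bc}
\end{alignat}
from the Dirichlet-to-Neumann map
\[
 \Lambda_{a,c}:\ g\mapsto a(u)\partial_n u .
\]
The purpose of this note is a short proof of the following result.

\begin{theorem}\label{thm:main}
If two pairs $(a_1,c_1)$ and $(a_2,c_2)$ satisfy Assumption~\ref{ass} and
$\Lambda_{a_1,c_1}=\Lambda_{a_2,c_2}$, then $a_1=a_2$ on $\RR$ and $c_1=c_2$
a.e.\ in $\Omega$.
\end{theorem}

For $n\in\{2,3\}$ and piecewise $C^1$ boundaries, this is the main theorem of Egger,
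Pietschmann and Schlottbom \cite{EPS14}, and our hypotheses on the coefficients are
exactly theirs. Their proof has four steps. They linearize at $u=0$, find $a(0)$ with a
family of singular solutions, and obtain $c$ from the uniqueness theorem for the linear
Schr\"odinger equation. They then find $a$ with a second singular family and boundary
data cut off on two scales. This last step is carried out for $n=3$ near a flat piece
of the boundary. In \cite{EPS17}, the same authors showed that $a$ can be identified
from local data without knowing the lower order terms, again by estimating singular
test functions near a flat boundary piece. For smoother $a$ and equations without the
term $cu$, Kian \cite{Kian} and Choulli \cite{Choulli} obtained Lipschitz stability by
combining linearization with singular solutions.

Our proof has two steps, each of which combines one integral identity with the maximum
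principle. The first gives $a(s)$, for every $s\in\RR$, as an explicit limit. The second
reduces the identification of $c$ to the linear uniqueness theorem, which we quote as
Theorem~\ref{thm:linear}. This is the only result on inverse problems that we use. It is
quoted for the same purpose in \cite{EPS14}, and it cannot be avoided, being the case of
Theorem~\ref{thm:main} in which $a_1=a_2=1$ and $\Omega$ is a ball.

Most of the ingredients are known. The use of the primitive of $a$ for identification
goes back to Cannon \cite{Cannon}. We take its combination with harmonic test functions
from \cite{EPS14,EPS17}, and the idea of finding $a$ before $c$ from \cite{EPS17}.
Harmonic exponentials were introduced into the subject by Calder\'on \cite{Calderon} and
also underlie Ikehata's enclosure method \cite{Ikehata}. Oscillating data are a standard
tool for finding a conductivity at the boundary \cite{Brown,KV}, and linearization of the
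Dirichlet-to-Neumann map is due to Isakov \cite{Isakov}. What appears to be new is the
way the principal term is treated. In \cite{EPS14,EPS17} it is turned into a boundary
integral, whose analysis involves the shape of $\partial\Omega$. We keep it as an
integral over $\Omega$ and choose the data so that its integrand is explicit and
nonnegative. After normalization, it is then an average of values of $a$.

Section~\ref{sec:prelim} treats the forward problem and derives the integral identity.
The formula for $a$ is proved in Section~\ref{sec:a}. In Section~\ref{sec:c} we identify
$c$ and complete the proof of Theorem~\ref{thm:main}. Some comments on the scope of the
method close the paper.

\section{Preliminaries}\label{sec:prelim}

All functions are real valued, and the following hypotheses are in force from now on.

\begin{assumption}\label{ass}
The set $\Omega\subset\RR^n$, $n\ge2$, is a bounded domain. The coefficients
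$a\in C^0(\RR)$ and $c\in L^\infty(\Omega)$ satisfy, for some $\alpha>0$,
\[
 \alpha\le a\le1/\alpha\quad\text{on }\RR,
 \qquad 0\le c\le1/\alpha\quad\text{a.e.\ in }\Omega .
\]
\end{assumption}

The boundary value of a function in $H^1(\Omega)$ is its class in
$H^1(\Omega)/H^1_0(\Omega)$. In the setting of \cite{EPS14}, this quotient is the trace
space $H^{1/2}(\partial\Omega)$. We always specify a boundary datum by a representative
$g\in H^1(\Omega)$. A solution of \eqref{eq:pde}--\eqref{eq:bc} is then a function
$u\in g+H^1_0(\Omega)$ such that
\begin{equation}\label{eq:weak}
 \int_\Omega a(u)\nabla u\cdot\nabla v+cuv\dx=0
 \qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}

Let $F\in C^1(\RR)$ have a bounded derivative, or let $F(t)=(\pm t-M)^+$ with
$M\in\RR$. By the chain rule \cite[Section~7.4]{GT}, we have $F(u)\in H^1(\Omega)$ and
$\nabla F(u)=F'(u)\nabla u$ for all $u\in H^1(\Omega)$. Moreover,
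\begin{equation}\label{eq:chain}
 u-g\in H^1_0(\Omega)\quad\Longrightarrow\quad F(u)-F(g)\in H^1_0(\Omega).
\end{equation}
Indeed, if $\psi_j\in C_c^\infty(\Omega)$ tend to $u-g$ in $H^1(\Omega)$, then the
functions $F(g+\psi_j)-F(g)$ have compact support, are bounded in $H^1(\Omega)$, and
tend to $F(u)-F(g)$ in $L^2(\Omega)$. These facts apply in particular to the Kirchhoff
transform
\[
 A(t)=\int_0^t a(r)\,{\rm d}r
\]
and to its inverse, both of which have continuous derivatives with values in
$[\alpha,1/\alpha]$. The next statement is standard, and we prove it for completeness.

\begin{theorem}\label{thm:forward}
For each $g\in H^1(\Omega)$, problem \eqref{eq:pde}--\eqref{eq:bc} has exactly one
solution $u$. If $g$ is bounded, then
\begin{equation}\label{eq:max}
 \|u\|_{L^\infty(\Omega)}\le\|g\|_{L^\infty(\Omega)} .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:weak} and \eqref{eq:chain}, $u$ is a solution if and only if $U=A(u)$ is a
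critical point on $A(g)+H^1_0(\Omega)$ of the differentiable functional
\[
 J(U)=\int_\Omega\tfrac12|\nabla U|^2+cK(U)\dx,
 \qquad K(t)=\int_0^tA^{-1}(r)\,{\rm d}r .
\]
As $K$ is convex and nonnegative, Poincar\'e's inequality shows that $J$ is strictly
convex and coercive on this affine space. It therefore has exactly one critical point,
its minimizer.

Let $M=\|g\|_{L^\infty(\Omega)}$. By \eqref{eq:chain}, the functions
$v=\pm(\pm u-M)^+$ belong to $H^1_0(\Omega)$. They satisfy $uv\ge0$ and
$\nabla u\cdot\nabla v=|\nabla v|^2$, so \eqref{eq:weak} forces $v=0$. This is
\eqref{eq:max}.
\end{proof}

\begin{definition}
With $u$ the solution for the datum $g$, the Dirichlet-to-Neumann map is given by
\begin{equation}\label{eq:dn}
 \langle\Lambda_{a,c}\,g,v\rangle=\int_\Omega a(u)\nabla u\cdot\nabla v+cuv\dx,
 \qquad g,v\in H^1(\Omega).
\end{equation}
\end{definition}

By \eqref{eq:weak}, this number depends only on the boundary values of $g$ and $v$. For
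suitable $v$, the unknown solution can be replaced by the datum in the principal term.

\begin{lemma}\label{lem:identity}
Let $u$ be the solution for the datum $g\in H^1(\Omega)$. If $q\in L^\infty(\Omega)$ and
$v\in H^1(\Omega)$ is a weak solution of $-\Delta v+qv=0$ in $\Omega$, then
\begin{equation}\label{eq:identity}
 \langle\Lambda_{a,c}\,g,v\rangle
 =\int_\Omega a(g)\nabla g\cdot\nabla v+qA(g)v\dx
 +\int_\Omega\big(cu-qA(u)\big)v\dx .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the equation for $v$ may be tested with $A(u)-A(g)$. This gives
\[
 0=\int_\Omega\big(a(u)\nabla u-a(g)\nabla g\big)\cdot\nabla v
 +q\big(A(u)-A(g)\big)v\dx,
\]
which we subtract from \eqref{eq:dn}.
\end{proof}

Note that $g$ need not solve any equation. We shall take $q=0$ to find $a$, and
$q=c/a(0)$ to find $c$.

\section{Identification of $a$}\label{sec:a}

Fix $s\in\RR$. For $k\ge1$, we use the two data and the two harmonic functions
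\begin{align*}
 g_k&=s+\tfrac1k\sin(kx_2), & v_k&=\tfrac1k e^{kx_1}\sin(kx_2),\\
 \tilde g_k&=s+\tfrac1k\cos(kx_2), & \tilde v_k&=\tfrac1k e^{kx_1}\cos(kx_2).
\end{align*}
None of them depends on the coefficients.

\begin{theorem}\label{thm:a}
For every $s\in\RR$,
\begin{equation}\label{eq:formula}
 a(s)=\lim_{k\to\infty}
 \frac{\langle\Lambda_{a,c}\,g_k,v_k\rangle
      +\langle\Lambda_{a,c}\,\tilde g_k,\tilde v_k\rangle}
      {\int_\Omega e^{kx_1}\dx}.
\end{equation}
\end{theorem}

\begin{proof}
Let $u_k$ and $\tilde u_k$ be the solutions for the data $g_k$ and $\tilde g_k$. By
Lemma~\ref{lem:identity} with $q=0$, the numerator equals $\int_\Omega e^{kx_1}m_k\dx$,
where
\[
 m_k=a(g_k)\cos^2(kx_2)+a(\tilde g_k)\sin^2(kx_2)
 +\frac ck\big(u_k\sin(kx_2)+\tilde u_k\cos(kx_2)\big).
\]
The quotient in \eqref{eq:formula} is thus a weighted average of $m_k$. Both data lie
within $1/k$ of $s$, so $|u_k|,|\tilde u_k|\le|s|+1$ by \eqref{eq:max}. Since
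$\cos^2+\sin^2=1$, we obtain
\begin{equation}\label{eq:error}
 \|m_k-a(s)\|_{L^\infty(\Omega)}
 \le\max_{|t-s|\le1/k}|a(t)-a(s)|+\frac{2(|s|+1)}{\alpha k}.
\end{equation}
The right-hand side tends to zero because $a$ is continuous.
\end{proof}

\section{Uniqueness of $c$}\label{sec:c}

We need the following classical result on the linear equation, and only for a ball.

\begin{theorem}\label{thm:linear}
Let $B\subset\RR^n$, $n\ge2$, be a ball, and let $q_1,q_2\in L^\infty(B)$ be
nonnegative. If $-\Delta+q_1$ and $-\Delta+q_2$ have the same Dirichlet-to-Neumann map
$H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$, then $q_1=q_2$ a.e.\ in $B$.
\end{theorem}

For $n\ge3$, this is the theorem of Sylvester and Uhlmann \cite{SU}, extended to bounded
potentials in \cite{NSU}. For $n=2$, it is due to Isakov and Nachman \cite{IN}, and it is
also contained in \cite[Theorem~2.2]{BIY}. Since the potentials are real, it makes no
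difference whether real or complex boundary data are used.

\begin{theorem}\label{thm:c}
If $\Lambda_{a,c_1}=\Lambda_{a,c_2}$, then $c_1=c_2$ a.e.\ in $\Omega$.
\end{theorem}

\begin{proof}
We use the usual extension to a ball $B\supset\overline\Omega$. Set $q_i=c_i/a(0)$ in
$\Omega$ and $q_i=0$ in $B\setminus\Omega$. Let $w_1\in H^1(B)$ be any weak solution of
$-\Delta w_1+q_1w_1=0$ in $B$. Since $q_2\ge0$, the Lax--Milgram lemma provides
$z\in H^1_0(\Omega)$ such that $w_2=w_1+z$ solves $-\Delta w_2+q_2w_2=0$ in $\Omega$.
We extend $z$ by zero, so that $w_2\in H^1(B)$ and $w_2=w_1$ outside $\Omega$.

Fix $g\in C^\infty(\RR^n)$ and $i\in\{1,2\}$. For $\tau>0$, let $u_\tau$ solve
\eqref{eq:pde}--\eqref{eq:bc} with coefficients $(a,c_i)$ and datum $\tau g$. We have
$\|u_\tau\|_{L^\infty(\Omega)}\le\tau\|g\|_{L^\infty(\Omega)}$ by \eqref{eq:max}, and
$A(t)=a(0)t+o(t)$ as $t\to0$. Hence
\[
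 c_iu_\tau-q_iA(u_\tau)=q_i\big(a(0)u_\tau-A(u_\tau)\big)=o(\tau)
 \qquad\text{in }L^\infty(\Omega).
\]
Also, $a(\tau g)\to a(0)$ and $A(\tau g)/\tau\to a(0)g$ uniformly in $\Omega$.
Lemma~\ref{lem:identity} with $q=q_i$ and $v=w_i$ therefore gives
\[
 \lim_{\tau\to0}\frac{\langle\Lambda_{a,c_i}(\tau g),w_i\rangle}{a(0)\,\tau}
 =\int_\Omega\nabla w_i\cdot\nabla g+q_iw_ig\dx .
\]
The left-hand side is the same for $i=1$ and $i=2$, because the two maps agree and
$w_2-w_1\in H^1_0(\Omega)$. The two integrands on the right coincide a.e.\ in
$B\setminus\Omega$, and so
\[
 \int_B\nabla w_1\cdot\nabla g+q_1w_1g\dx=\int_B\nabla w_2\cdot\nabla g+q_2w_2g\dx .
\]
By density, this holds for all $g\in H^1(B)$. Taking $g\in H^1_0(B)$ shows that
$-\Delta w_2+q_2w_2=0$ in the whole ball. For general $g$, the identity then says that
$w_1$ and $w_2$ have the same normal derivative on $\partial B$. They also have the same
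trace there, and this trace is arbitrary. Theorem~\ref{thm:linear} yields $q_1=q_2$,
that is, $c_1=c_2$.
\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right-hand side of \eqref{eq:formula} is the same for both pairs of coefficients.
Hence $a_1=a_2$ on $\RR$, and Theorem~\ref{thm:c} gives $c_1=c_2$ a.e.\ in $\Omega$.
\end{proof}

\section{Discussion}

The geometry of $\partial\Omega$ never enters the proof, so curved boundaries, corners
and different dimensions need no separate treatment. For the same reason, the bound
\eqref{eq:error} for the error in \eqref{eq:formula} is independent of $\Omega$. It is of
order $1/k$ when $a$ is Lipschitz continuous near $s$. On the other hand, our data and
test functions are not supported in a prescribed part of the boundary, and the
measurements are assumed to be exact. The argument therefore does not replace the
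results on local data in \cite{EPS17} or the stability estimates in
\cite{Choulli,Kian}.

\end{document}
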